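# Limits of Weierstrass points on curves with two components, by expansion at the nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud and Harris [4] asked where Weierstrass points go when smooth curves degenerate to a stable curve that is not of compact type. For two components meeting at general points, Esteves and Medeiros settled the case of a regular total space in [6]. They announced there the general answer, which they proved in [7]. We deduce both answers from one formula, which gives the limit canonical systems in terms of the equations $xy=\tau$ of the family at the nodes. The argument needs no semistable reduction, no enriched structures and no analysis of orbit boundaries. The variety of limits turns out to be a fiber of a birational map onto affine space, so its connectedness and dimension follow from theorems of Zariski and Krull.

## 1. Limit systems and regular smoothings

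Let $k$ be an algebraically closed field. Let $C$ be a projective nodal curve over $k$ with two irreducible components $C_1,C_2$, possibly singular, which meet along a reduced divisor $\Delta$ of degree $\delta\ge1$. Write $\omega,\omega_i$ for the dualizing sheaves of $C,C_i$, and $g,g_i$ for their arithmetic genera. Thus $g=g_1+g_2+\delta-1$. As in [6], we suppose that $\delta>1$ or $g_1g_2>0$. Put
$$
\mathbb G_i:=\operatorname{Grass}_g\big(H^0(\omega_i((1+g_{3-i})\Delta))\big),\qquad \mathbb G:=\mathbb G_1\times\mathbb G_2,\qquad T:=(k^*)^\Delta .
$$

Let $A:=k[[t]]$ and $K:=k((t))$. A *smoothing* of $C$ is a flat projective map $\pi\colon S\to\operatorname{Spec}A$ with special fiber $C$ and smooth generic fiber. It is *regular* if $S$ is. At each $p\in\Delta$ fix formal parameters $x_p$ on $C_1$ and $y_p$ on $C_2$. We use two standard facts on deformations of nodal curves ([3], §1, especially Prop. 1.5, whose proof does not use stability).

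**(A)** In any smoothing, $x_p$ and $y_p$ lift so that $\widehat{\mathcal O}_{S,p}=A[[x_p,y_p]]/(x_py_p-\tau_p)$ with $0\ne\tau_p\in tA$. The relative dualizing sheaf $\omega_\pi$ is generated there by $dx_p/x_p=-dy_p/y_p$. The surface is regular at $p$ exactly when $\mu_p:=\operatorname{ord}_t\tau_p$ is $1$.

**(B)** Every tuple $\tau=(\tau_p)_{p\in\Delta}$ of nonzero elements of $tA$ arises in this way from a smoothing with $S$ regular off $\Delta$.

Given a smoothing, put
$$
H:=H^0(S,\omega_\pi),\qquad H_i:=H^0(S-C_{3-i},\omega_\pi).
$$
Then $H$ is free of rank $g$, with $H/tH=H^0(\omega)$, and $H\subseteq H_i\subseteq H[1/t]$. Restriction from $H_i$ to $C_i-\Delta$ has kernel $tH_i$. Its image $V_{\pi,i}$, a space of rational forms on $C_i$, is the *limit canonical system on $C_i$*. Set $\nu_\pi:=(V_{\pi,1},V_{\pi,2})$. Remark 6 checks that these are the spaces considered in [6] and [7].

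We introduce coordinates for $i=1$. Everything applies to $i=2$ with the components exchanged.

Let $\Gamma:=\Delta\times\{1,2,\dots\}$ and $\Gamma_0:=\Delta\times\{1,\dots,g_2\}$. For $\sigma=(p,n)\in\Gamma$ and a tuple $z=(z_p)$, write $z^\sigma:=z_p^n$. Expand a rational form $\alpha$ on $C_1$ and a form $\beta\in H^0(\omega_2)$ at $p$ as
$$
\alpha=\sum_{n\in\mathbb Z}a_{p,n}(\alpha)\,x_p^{-n}\,\frac{dx_p}{x_p},\qquad
\beta=-\sum_{n\ge1}b_{p,n}(\beta)\,y_p^{n}\,\frac{dy_p}{y_p}.
$$
Call $(a_\sigma(\alpha))_{\sigma\in\Gamma}$ the *polar part* of $\alpha$; it ignores residues. By Riemann–Roch, taking polar parts maps $H^0(\omega_1((1+g_2)\Delta))$ onto $k^{\Gamma_0}$, and the kernel $H^0(\omega_1(\Delta))$ has dimension $g-g_2$. By taking inverse images, we regard $\operatorname{Grass}_{g_2}(k^{\Gamma_0})$ as a closed subvariety of $\mathbb G_1$.

Below, $D=\sum d_p\,p$ always denotes an effective divisor of degree $g_2$ supported in $\Delta$. It determines a set
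$$
\Sigma:=\{(p,n)\in\Gamma\mid n\le d_p\}
$$
of $g_2$ indices. It also determines the standard affine chart $U_D$ of $\operatorname{Grass}_{g_2}(k^{\Gamma_0})$, whose points are the spans of vectors
$$
e_\sigma+\sum_{\rho\in\Gamma_0-\Sigma}u_{\rho\sigma}e_\rho\qquad(\sigma\in\Sigma).
$$

Call $D$ *nonspecial* if $h^0(\omega_2(-D))=0$. In that case the $b_\sigma$ with $\sigma\in\Sigma$ are coordinates on $H^0(\omega_2)$; let $(\beta_\sigma)$ be the dual basis. For $z\in T$ put
$$
\phi_1(z):=\{(z^\rho b_\rho(\beta))_{\rho\in\Gamma_0}\mid\beta\in H^0(\omega_2)\}.
$$
For every nonspecial $D$, this defines a morphism $\phi_1\colon T\to U_D\subseteq\mathbb G_1$ with coordinates
$$
u_{\rho\sigma}=b_\rho(\beta_\sigma)\,z^\rho/z^\sigma. \tag{1}
$$
Suppose moreover that $d_p>0$, that $q\neq p$, and that $D-p+q$ is nonspecial too. Then
$$
b_\rho(\beta_\sigma)\neq0\quad\text{for }\sigma=(p,d_p)\text{ and }\rho=(q,d_q+1), \tag{2}
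$$
since otherwise $\beta_\sigma$ would be a nonzero section of $\omega_2(-D+p-q)$.

Given $\mu=(\mu_p)$, assign to $\sigma=(p,n)$ the *weight* $n\mu_p=\operatorname{ord}_t\tau^\sigma$. Call $D$ *$\mu$-minimal* if no index of $\Gamma$ outside $\Sigma$ is lighter than an index in $\Sigma$. Such a divisor exists: choose $g_2$ indices of least weight.

**Lemma 1.** *Let $\pi$ be a smoothing for which some $\mu$-minimal divisor $D$ is nonspecial. Then $H_1$ is free of rank $g$, and $V_{\pi,1}$ is the point of $U_D$ with coordinates*
$$
u_{\rho\sigma}=b_\rho(\beta_\sigma)\cdot(\tau^\rho/\tau^\sigma)|_{t=0}.
$$
*In other words, $V_{\pi,1}=\lim_{t\to0}\phi_1(\tau)$.*

*Proof.* The substitution $y_p=\tau_p/x_p$ maps $\widehat{\mathcal O}_{S,p}[1/x_p]$ to $k((x_p))[[t]]$. So each $s\in H_1$ has Laurent coefficients $a_{p,n}(s)\in A$, which reduce modulo $t$ to those of $s|_{C_1}$. Extend them $K$-linearly to $H[1/t]$. A section $s\in H$ has a unique expression
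$$
s=\Big(\sum_{n\ge0}a_{p,-n}(s)\,x_p^n+\sum_{n\ge1}b_{p,n}(s)\,y_p^n\Big)\frac{dx_p}{x_p}
$$
with coefficients in $A$, and the substitution gives
$$
a_\rho(s)=\tau^\rho\, b_\rho(s)\qquad(s\in H,\ \rho\in\Gamma). \tag{3}
$$

Choose a set $\Lambda$ of $g-g_2$ pairs $(p,n)$ with $n\le0$ such that the $a_\lambda$, for $\lambda\in\Lambda$, are coordinates on $H^0(\omega_1(\Delta))$. A section of $\omega$ killed by these functionals vanishes on $C_1$, so it lies in $H^0(\omega_2)$. If it is also killed by the $b_\sigma$ with $\sigma\in\Sigma$, it is zero. By Nakayama's lemma, the $g$ functionals $a_\lambda,b_\sigma$ are therefore coordinates on $H$. Let $(s_\lambda,s_\sigma)$ be the dual basis. The forms $s_\lambda|_{C_1}$ are a basis of $H^0(\omega_1(\Delta))$, while $s_\sigma|_{C_1}=0$ and $s_\sigma|_{C_2}=\beta_\sigma$.

Put $v_\sigma:=s_\sigma/\tau^\sigma$. By (3),
$$
a_\rho(v_\sigma)=(\tau^\rho/\tau^\sigma)\,b_\rho(s_\sigma)\qquad(\rho\in\Gamma). \tag{4}
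$$
For $\rho\in\Sigma$, this is $1$ if $\rho=\sigma$ and $0$ otherwise. For $\rho\notin\Sigma$, it lies in $A$ because $D$ is $\mu$-minimal.

We claim that $v_\sigma\in H_1$. If not, take the least $m>0$ with $t^mv_\sigma\in H_1$. This element is not in $tH_1$, so it restricts to a nonzero form on $C_1$. By (4), the form has zero polar part, so it belongs to $H^0(\omega_1(\Delta))$. But every $a_\lambda$ kills it, a contradiction.

By (4) again, the polar part of $v_\sigma|_{C_1}$ is
$$
e_\sigma+\sum_{\rho\notin\Sigma}b_\rho(\beta_\sigma)\,(\tau^\rho/\tau^\sigma)|_{t=0}\;e_\rho .
$$
Only indices in $\Gamma_0$ contribute. Indeed, $(q,n)$ with $n>g_2$ is heavier than the $g_2$ indices $(q,1),\dots,(q,g_2)$, hence heavier than $\sigma$.

Thus the $g$ elements $s_\lambda,v_\sigma$ of $H_1$ have independent restrictions to $C_1$, which span the stated point of $U_D$. These elements form a $K$-basis of $H[1/t]$. They also generate $H_1$ over $A$: if an element of $H_1$ had a coefficient outside $A$, clearing denominators and restricting to $C_1$ would give a nontrivial relation. ∎

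Put $\ell_i:=\lceil g_{3-i}/\delta\rceil$ and $m_i:=\ell_i\delta-g_{3-i}$. In a regular smoothing all the $\mu_p$ are $1$. The minimal divisors on $C_{3-i}$ are then the divisors $\ell_i\Delta-I$ with $0\le I\le\Delta$ and $\deg I=m_i$. Let $\widetilde{\mathbb V}_i$ and $\widetilde{\mathbb V}$ be the sets of the $V_{\pi,i}$ and of the $\nu_\pi$, as $\pi$ runs over the regular smoothings.

**Theorem 2** ([6], Thm. 3). *Let* (5.$i$) *denote the hypothesis*
$$
h^0(\omega_{3-i}(-\ell_i\Delta+I))=0\quad\text{whenever }0\le I\le\Delta\text{ and }\deg I=m_i. \tag{5.$i$}
$$

(a) *Suppose* (5.$i$). *If $\delta\mid g_{3-i}$, then $\widetilde{\mathbb V}_i$ is the single point $H^0(\omega_i((1+\ell_i)\Delta))$. Otherwise it is a locally closed subvariety of $\mathbb G_i$, isomorphic to a torus of dimension $\delta-1$.*

(b) *Suppose* (5.1) *and* (5.2), *and that $\delta\nmid\gcd(g_1,g_2)$. Then $\widetilde{\mathbb V}$ is a closed subvariety of $\widetilde{\mathbb V}_1\times\widetilde{\mathbb V}_2$, isomorphic to a torus of dimension $\delta-1$.*

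*Proof.* Write $\tau_p=c_pt+\cdots$. By (B), $c=(c_p)$ ranges over all of $T$. Take $i=1$ and fix a minimal divisor $D=\ell_1\Delta-I$. By Lemma 1, the coordinate $u_{\rho\sigma}$ of $V_{\pi,1}$ vanishes unless $\rho$ and $\sigma$ have equal weight. Equal weight means that $\sigma=(p,\ell_1)$ with $p\notin I$ and $\rho=(q,\ell_1)$ with $q\in I$. In that case
$$
u_{\rho\sigma}=b_\rho(\beta_\sigma)\,(c_q/c_p)^{\ell_1},
$$
and the constant is nonzero by (2). Let $T_1\subseteq U_D$ be the torus on which these coordinates are nonzero and all the others vanish. Then $\widetilde{\mathbb V}_1$ is a translate of the image of a homomorphism $T\to T_1$. Such an image is a closed subtorus.

If $m_1=0$, then $T_1$ is the point $H^0(\omega_1((1+\ell_1)\Delta))$. If $m_1>0$, then $\ell_1>0$, and both $I$ and $\Delta-I$ are nonempty. So the kernel consists of the $c$ for which all the $c_p^{\ell_1}$ are equal, and it has dimension one. This proves (a).

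Likewise, $\widetilde{\mathbb V}$ is a translate of the image of $T\to T_1\times T_2$. It is therefore closed in $T_1\times T_2$, which contains $\widetilde{\mathbb V}_1\times\widetilde{\mathbb V}_2$. Some $m_i$ is positive, so the kernel again has dimension one. This proves (b). ∎

Suppose now that $k$ has characteristic zero. The *limit Weierstrass divisor* $[W_\pi]$ is the cycle of the special fiber of the closure in $S$ of the Weierstrass scheme of the generic fiber. For $\nu=(V_1,V_2)\in\mathbb G$, let $W_{\nu,i}$ be the ramification divisor of $(V_i,\omega_i((1+g_{3-i})\Delta))$, and put
$$
W_\nu:=W_{\nu,1}+W_{\nu,2}+g(\delta-2)\Delta .
$$

**Theorem 3** (cf. [6], Thm. 4). *In characteristic zero, $[W_\pi]=W_{\nu_\pi}$ for every smoothing $\pi$ that satisfies the hypothesis of Lemma 1 on both components. In particular, the equality holds for every regular smoothing if, for $i=1,2$,*
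$$
h^0(\omega_{3-i}(-n\Delta))=\max(g_{3-i}-n\delta,0)\quad\text{for all }n\ge0. \tag{6.$i$}
$$

*Proof.* We first show that (6.1) provides a nonspecial minimal divisor for regular smoothings. This is clear if $g_2=0$. Otherwise $H^0(\omega_2(-(\ell_1-1)\Delta))$ has dimension $\delta-m_1$, and evaluation on $\Delta$ is injective on it. Evaluation at some $\delta-m_1$ of the points is then still injective. Adding these points to $(\ell_1-1)\Delta$ gives the required divisor.

Put $N:=g(g+1)/2$. For a local generator $\theta$ of $\omega_\pi$, define $h'$ by $dh=h'\theta$. The Wronskian of sections $h_1\theta,\dots,h_g\theta$ is $\det(h_j^{(n)})_{0\le n<g}\,\theta^N$. It is independent of $\theta$ and commutes with restriction to fibers.

Let $w_i$ be the Wronskian of an $A$-basis of $H_i$. Both $w_1$ and $w_2$ cut out the Weierstrass scheme on the generic fiber. After rescaling a basis vector by a unit, we have $w_1=t^ew_2$ for some $e\in\mathbb Z$. The restriction $w_i|_{C_i}$ is the Wronskian of $V_{\pi,i}$, which is nonzero in characteristic zero. Let $Z_i$ be its divisor as a rational section of $\omega_i(\Delta)^{N}$. As a section of $\omega_i^N(g(1+g_{3-i})\Delta)$ it has divisor $W_{\nu_\pi,i}$, so
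$$
Z_i=W_{\nu_\pi,i}+\big(N-g(1+g_{3-i})\big)\Delta .
$$
Adding, we get $Z_1+Z_2=W_{\nu_\pi}$. It remains to prove that $[W_\pi]=Z_1+Z_2$.

On $S-C_{3-i}$, the zero scheme of $w_i$ is flat over $A$, because $w_i|_{C_i}\ne0$. This gives the equality off $\Delta$.

Let $p\in\Delta$, put $R:=\widehat{\mathcal O}_{S,p}$, and drop the subscript $p$. Write $w_i=f_i\,(dx/x)^N$, with $f_1\in R[1/x]$ and $f_2\in R[1/y]$. Let $o_i$ be the coefficient of $p$ in $Z_i$. The element
$$
F:=f_1^{\mu}x^{-e}=(t^\mu/\tau)^e\,f_2^{\mu}y^{e}
$$
lies in $R[1/x]\cap R[1/y]$, which equals $R$ because $R$ has depth two. Its orders on the two branches of $C$ are $\mu o_1-e$ and $\mu o_2+e$. So $F$ is a nonzerodivisor modulo $t$, and $R/(F)$ is a free $A$-module of rank $\mu(o_1+o_2)$. Inverting $t$ makes $x$ a unit, whence
$$
\dim_K R[1/t]/(f_1)=o_1+o_2 .
$$
The closure of the Weierstrass scheme is finite and flat over $A$, so the left side is the coefficient of $p$ in $[W_\pi]$. ∎

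**Corollary 4** ([6], Cor. 5). *Suppose that $k$ has characteristic zero, and that $\delta\mid g_i$ and $h^0(\omega_i(-(g_i/\delta)\Delta))=0$ for $i=1,2$. Let $W_i$ be the ramification divisor of $|\omega_i((1+\ell_i)\Delta)|$. Then every regular smoothing satisfies*
$$
[W_\pi]=W_1+W_2+\big(g^2-g(g+1)/\delta\big)\Delta .
$$

*Proof.* By Theorem 2(a), $W_{\nu_\pi,i}=W_i+g(g_{3-i}-\ell_i)\Delta$. Substitute this in Theorem 3. ∎

The case $\delta=1$ goes back to Eisenbud and Harris [4]. Formulas for $[W_\pi]$ in terms of limit systems are due to Esteves ([5], Thm. 7) for regular smoothings, and to Esteves and Medeiros ([7], Thm. 2.8) in general. The proof above follows [5], with the function $F$ taking the place of a resolution of $S$.

## 2. Limit systems and arbitrary smoothings

We return to arbitrary characteristic, and impose for $i=1,2$ the general position hypothesis of [6]:
$$
h^0(\omega_{3-i}(-D))=0\quad\text{for all effective }D\text{ of degree }g_{3-i}\text{ supported in }\Delta. \tag{7.$i$}
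$$
Lemma 1 now applies to every smoothing, on both components. Let $\mathbb V\subseteq\mathbb G$ be the set of all the $\nu_\pi$. Let $\mathbb V_\mu$ be the subset coming from smoothings with given orders $\mu$.

**Theorem 5** ([6], Thm. 6; [7], §10). *Suppose* (7.1) *and* (7.2).

(a) *The set $\mathbb V$ is closed in $\mathbb G$, hence projective, and it is connected. It has pure dimension $\delta-1$, unless $g_1=g_2=0$, in which case it is a point.*

(b) *Each $\mathbb V_\mu$ is locally closed and isomorphic to a torus. There are finitely many of these sets, and any two are equal or disjoint.*

(c) *In characteristic zero, the limit Weierstrass divisors on $C$ are exactly the $W_\nu$ with $\nu\in\mathbb V$.*

*Proof.* Let $X\subseteq\mathbb A^\Delta\times\mathbb G$ be the closure of the graph of $\phi:=(\phi_1,\phi_2)\colon T\to\mathbb G$. It is a variety of dimension $\delta$, and the projection $X\to\mathbb A^\Delta$ is projective and birational. We claim that $\mathbb V$ is the fiber $X_0$ over the origin.

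By Lemma 1, $(0,\nu_\pi)$ is the limit of the $K$-point $(\tau,\phi(\tau))$ of the graph. So $\mathbb V\subseteq X_0$. Conversely, a point $(0,\nu)$ of $X$ lies on an irreducible curve in $X$ that meets the graph. Normalize the curve and complete it at a point over $(0,\nu)$. This gives a tuple $\tau$ of nonzero elements of $tA$ with $\lim_{t\to0}\phi(\tau)=\nu$. By (B) and Lemma 1, $\nu\in\mathbb V$.

Hence $\mathbb V$ is projective. It is connected by Zariski's theorem that a projective birational morphism onto a normal variety has connected fibers ([9], Cor. III.11.4).

If $g_1=g_2=0$, then $\mathbb G$ is a point. Otherwise we may suppose that $g_2>0$. Given $\nu_\pi\in X_0$, choose a $\mu$-minimal $D$ and a point $p$ with $d_p>0$. The points of $X$ whose component in $\mathbb G_1$ lies in $U_D$ form an open neighborhood $X'$ of $(0,\nu_\pi)$. For each $q\neq p$, take $\sigma$ and $\rho$ as in (2). By (1), the equation
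$$
b_\rho(\beta_\sigma)\,z_q^{\,d_q+1}=u_{\rho\sigma}\,z_p^{\,d_p}
$$
holds on the graph, hence on $X'$. The constant on the left is nonzero by (2). So on $X'$ the vanishing of $z_p$ forces that of every $z_q$. Thus $X_0\cap X'$ is the zero set of the single nonzero function $z_p$. By Krull's principal ideal theorem, it has pure dimension $\delta-1$. This proves (a).

For (b), let $z\in T$ multiply $e_\rho$ by $z^\rho$. This defines an action of $T$ on the two Grassmannians of polar parts. Write $\tau_p=c_pt^{\mu_p}+\cdots$. By Lemma 1, the coordinate $u_{\rho\sigma}$ of $V_{\pi,1}$ is $b_\rho(\beta_\sigma)c^\rho/c^\sigma$ if $\rho$ and $\sigma$ have equal weight, and zero otherwise. The same holds for $V_{\pi,2}$. By (B), $\mathbb V_\mu$ is therefore a single $T$-orbit. Orbits of a torus are locally closed and isomorphic to tori, and any two are equal or disjoint. Moreover, $\mathbb V_\mu$ depends only on how the weights order the finite set $\Delta\times\{1,\dots,\max(g_1,g_2)\}$, ties included. So only finitely many orbits occur.

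Part (c) follows from Theorem 3. ∎

The exception $g_1=g_2=0$ is missing from the announcement [6] and is recorded in [7]. The proof in [7] determines the twisted canonical sheaves on every semistable model of $C$, regenerates them through enriched structures, and then computes the closure of each $\mathbb V_\mu$. None of these steps is needed above. We have not reproved the description of those sheaves, the closure relations, or the counts of irreducible components found there.

**Remark 6** (comparison of definitions). The papers [6] and [7] define the limit systems on the resolution $\widetilde S$ of $S$ along $\Delta$. Its special fiber $\widetilde C$ contains, for each $p$, a chain $C_1=E_{p,0},E_{p,1},\dots,E_{p,\mu_p}=C_2$ whose inner members are rational. They take $S$ regular off $\Delta$ in [6], which by (B) and Lemma 1 does not change the set of limits.

The definition uses the twist $\mathcal L=\omega_{\widetilde S/A}(\sum\lambda_EE)$, with $\lambda_{C_1}=0$, for which $H^0(\mathcal L)/tH^0(\mathcal L)$ restricts injectively to $C_1$ and nontrivially to every other component. This twist is unique by [5], Thm. 1 and Prop. 2. In [7], the limit system is the image of $H^0(\mathcal L)$ on $C_1$. That image is a $g$-dimensional subspace of $V_{\pi,1}$, so it equals $V_{\pi,1}$.

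In [6], one restricts instead all the sections of $L:=\mathcal L|_{\widetilde C}$. The result is the same provided $h^0(L)=g$, which we now check. If $g_2=0$, then $\mathcal L$ is the untwisted sheaf and there is nothing to prove. Otherwise take $D$ as in Lemma 1, and let $r$ be the greatest weight in $\Sigma$. Let $D^-\le D\le D^+$ be the divisors that count the indices of weight $<r$ and $\le r$ respectively. Put $n_p:=\lfloor r/\mu_p\rfloor$, and consider the twist with coefficients
$$
\lambda_{E_{p,j}}:=\max\big(n_pj,\ r-(n_p+1)(\mu_p-j)\big).
$$
For this twist, $L|_{C_1}\cong\omega_1(\Delta+D^+)$ and $L|_{C_2}\cong\omega_2(-D^-)$. On the inner curves $L$ has degree $0$, except for degree $1$ on one curve over each $p$ with $\mu_p\nmid r$.

So the sections of $L$ that vanish on $C_1$ form the space $H^0(\omega_2(-D^+))=0$, and those that vanish on $C_2$ form $H^0(\omega_1(\Delta+D^-))$. Hence
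$$
h^0(L)\le(g_1+\delta-1+\deg D^-)+(g_2-\deg D^-)=g.
$$
Semicontinuity gives equality. Thus all sections of $L$ lift to $\widetilde S$, and restriction to $C_2$ is onto $H^0(\omega_2(-D^-))\neq0$.

For a regular smoothing, this twist is $\omega_\pi(\ell_1C_2)\cong\omega_\pi(-\ell_1C_1)$, the sheaf used in §1 of [6]. In general, (7.1) shows that $\omega_2(-D^-)$ has no base point in $\Delta$. If some $\mu_p\nmid r$, then $\delta>1$, and $\omega_1(\Delta+D^-)$ has no base point in $\Delta$ either. So $H^0(L)$ is nonzero on every component of $\widetilde C$, and this twist is $\mathcal L$.

**Acknowledgements.** The theorems reproved here, and the idea of describing the limits by torus orbits in Grassmannians, are due to Esteves and Medeiros [6], [7], who drew on Mainò's enriched structures [11]. The $\mu$-minimal divisors encode the numerical data of [7], Lemma 3.1. Limit systems attached to one component come from work of Ran and Esteves; see [5]. Identity (3) is the classical starting point for the variational formulas of Fay [8], Yamada [12], and Hu and Norton [10]. Coppens and Gatto [2] obtained earlier partial results with admissible covers. Amini, Esteves and Garcez [1] have since treated curves with arbitrary dual graph.
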